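\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}
\newtheorem{result}{Result}
\newcommand{\hg}{\hat g}
\newcommand{\hT}{\hat T}
\newcommand{\hn}{\hat\nabla}
\newcommand{\hr}{\hat\rho}
\newcommand{\hp}{\hat p}
\newcommand{\hu}{\hat u}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Covariant Action for Rastall Gravity\\[3pt] with Arbitrary Matter}

\vspace{1.5em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a diffeomorphism invariant action for Rastall gravity that does not force the scalar curvature to be constant. It accepts any matter Lagrangian, contains one auxiliary scalar and no background field, and gives Rastall's non-conserved tensor as the metric variation of its matter part. We then find all actions with non-derivative auxiliary fields and a single matter metric that lead to Rastall's equations. One of them is exactly equivalent to Rastall gravity with a perfect fluid, for every equation of state with positive density and non-negative pressure, even when the scalar curvature changes sign.
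\end{abstract}
\end{titlepage}

\section{Introduction and Summary}

Most modified theories of gravity are defined by an action, which also fixes their coupling to matter. Rastall gravity \cite{Rastall} is an exception. It is defined by the field equations
\begin{equation}\label{Ras}
G_{\mu\nu}+lRg_{\mu\nu}=T_{\mu\nu}\ ,
\end{equation}
so that for $l\neq0$ the stress energy tensor is not conserved wherever $R$ varies. Visser showed that (\ref{Ras}) is the Einstein equation with a redefined source \cite{Visser}. He also asked for an action whose metric variation is the non-conserved tensor $T_{\mu\nu}$, and argued that it would need a background field.

Several actions have been proposed. Those of \cite{Smalley,Shabani,Fabris} give related equations, or give (\ref{Ras}) for restricted matter. The action of \cite{Paiva} contains a background vector on which two conditions are imposed by hand. Golovnev obtained the left side of (\ref{Ras}) from a non-covariant action and left the coupling to matter open \cite{Golovnev}. Kluso\v{n} made this action covariant, found that $R$ is then constant on shell, and concluded that a proper action is still missing \cite{Kluson}. Nogales, Burgoa Rosso and Alvarenga discuss the same obstruction for minimal coupling \cite{Nogales}. They also show that, among barotropic fluids and first-derivative scalars, Visser's source has an action in the original matter variables only in exceptional cases. Finally, any equation follows from an action that multiplies it by a Lagrange multiplier, but this adds adjoint fields with their own dynamics, as discussed in \cite{Perez}.

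In this note we construct the missing action. Its simplest form is
\begin{equation}\label{Sconf}
S=\int d^4x\sqrt{-g}\left(\frac12R-l\beta\right)
+S_m\!\left[\,|\beta|^{2\kappa}g_{\mu\nu},\phi\,\right] ,
\qquad \kappa=\frac{l}{4l-1}\ ,
\end{equation}
where $S_m$ is any covariant matter action and $\beta\neq0$ is an auxiliary scalar. We show that its equations of motion are $\beta=R$, the matter equations and (\ref{Ras}), with no further condition. Next we consider all actions in which non-derivative auxiliary fields enter through a potential and a matter metric. We prove that they give (\ref{Ras}) if and only if they obey one homogeneity condition. With this criterion we find a second action, which also allows $R$ to pass through zero. For perfect fluids its solutions correspond one to one to those of Rastall gravity.

The coupling of matter to an auxiliary metric is not new. It appears in the Einstein frame of Palatini $f(R)$ and Ricci-based gravity \cite{SF,Afonso} and in the generalized coupling theories of Feng and Carloni \cite{FC}; see also \cite{Pani}. Disformal matter metrics are due to Bekenstein \cite{Bekenstein}. What is new, to our knowledge, is that such couplings give Rastall's equations exactly, together with their classification and the equivalence for fluids.

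Our results agree with \cite{Visser,Golovnev}: wherever the auxiliary fields can be eliminated, one is left with General Relativity and a different matter Lagrangian. Note also that $T_{\mu\nu}$ is computed from the given matter action in the matter metric. We do not obtain the models in which the unmodified tensor of a canonical scalar is inserted in (\ref{Ras}), which are in general overdetermined \cite{Golovnev}.

\section{Brief Review of Rastall Gravity and Its Coupling to Matter}\label{review}

We use the signature $(-+++)$, set $8\pi G=1$ and fix an arbitrary unit of length, so that powers of the curvature and of the density make sense. Fields are smooth, space-time is connected, and $l\neq0,\frac14$. Then $\kappa\neq0$ and $1-4\kappa=1/(1-4l)\neq0$.

The trace of (\ref{Ras}) is $T=(4l-1)R$, where $T=T^\mu{}_\mu$. Hence (\ref{Ras}) is equivalent to
\begin{equation}\label{Ras2}
G_{\mu\nu}+\kappa Tg_{\mu\nu}=T_{\mu\nu}\ ,
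\end{equation}
whose trace gives the same relation. The Bianchi identity implies
\begin{equation}\label{noncons}
\nabla_\mu T^\mu{}_\nu=l\,\partial_\nu R=\kappa\,\partial_\nu T\ .
\end{equation}

Let $S_m[\hg,\phi]$ be a local, diffeomorphism invariant action for matter fields $\phi$ in a Lorentzian metric $\hg_{\mu\nu}$, which may differ from $g_{\mu\nu}$. Its stress energy tensor is defined by
\begin{equation}
\delta S_m=\frac12\int d^4x\sqrt{-\hg}\;\hT^{\mu\nu}\delta\hg_{\mu\nu}\ ,
\end{equation}
and the matter equations imply $\hn_\mu\hT^\mu{}_\nu=0$. Indices of hatted tensors are moved with $\hg$. We put
\begin{equation}\label{Tdef}
T^\mu{}_\nu=J\,\hT^\mu{}_\nu\ ,\qquad J=\frac{\sqrt{-\hg}}{\sqrt{-g}}\ .
\end{equation}
In the actions below this will be the variation of $S_m$ with respect to the gravitational field. It has the same eigenvectors as $\hT^\mu{}_\nu$ and the same ratios of pressures to density, so that dust remains dust and radiation remains radiation.

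The two connections differ by
\begin{equation}
C^\alpha_{\mu\nu}=\tfrac12\hg^{\alpha\sigma}
(\nabla_\mu\hg_{\sigma\nu}+\nabla_\nu\hg_{\sigma\mu}-\nabla_\sigma\hg_{\mu\nu})\ .
\end{equation}
We have $C^\mu_{\mu\alpha}=\partial_\alpha\ln J$ and, since $\hT^{\mu\nu}$ is symmetric, $C^\alpha_{\mu\nu}\hT^\mu{}_\alpha=\frac12\hT^{\alpha\sigma}\nabla_\nu\hg_{\alpha\sigma}$. This gives the identity
\begin{equation}\label{id}
\nabla_\mu T^\mu{}_\nu-J\,\hn_\mu\hT^\mu{}_\nu
=\tfrac12J\,\hT^{\alpha\sigma}\nabla_\nu\hg_{\alpha\sigma}\ .
\end{equation}
For $\hg=\Omega^2g$ its right side is $T\,\partial_\nu\ln\Omega$.

Suppose now that the matter equations and (\ref{Ras}) both hold. Then
\begin{equation}\label{master}
l\,\partial_\nu R=\tfrac12\,T^\alpha{}_\lambda\,\hg^{\lambda\sigma}\nabla_\nu\hg_{\alpha\sigma}\ .
\end{equation}
For $\hg=g$ the right side vanishes. For $\hg=\Omega^2g$ the equation becomes $\kappa\,\partial_\nu R=R\,\partial_\nu\ln\Omega$, that is, $\partial_\nu(R\,\Omega^{-1/\kappa})=0$. If the components of $T^\mu{}_\nu$ are locally bounded by a multiple of $|T|$, then $|dR/ds|\le{\rm const}\cdot|R|$ along any compact curve with parameter $s$, and Gronwall's inequality applies. We have proved the following, for any gravitational action whatsoever.

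\begin{result}\label{r1}
Let matter obey its equations in a metric $\hg$, and let the tensor (\ref{Tdef}) satisfy (\ref{Ras}).

(a) If $\hg=g$, then $R$ is constant.

(b) If $\hg=\Omega^2g$, then $R=C\,\Omega^{1/\kappa}$ with a constant $C$.

(c) For any $\hg$, if $T^\mu{}_\nu$ is locally bounded by a multiple of $|T|$, then $R$ vanishes either everywhere or nowhere.
\end{result}

Part (a) is the known obstruction \cite{Golovnev,Kluson,Nogales}. It comes from minimal coupling to $g$, so no change of the gravitational part alone can remove it. Part (b) tells us what to do instead: when $R\neq0$, the only matter metric with the light cones of $g$ is a constant multiple of $|R|^{2\kappa}g_{\mu\nu}$.

\section{Covariant Action for Rastall Gravity}\label{conf}

Consider the action (\ref{Sconf}), in which $\hg=\Omega^2g$ with $\Omega=|\beta|^\kappa$ and $J=\Omega^4$. Since
\begin{equation}
\delta\hg_{\mu\nu}=\Omega^2\delta g_{\mu\nu}+2\kappa\,\hg_{\mu\nu}\frac{\delta\beta}{\beta}\ ,
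\end{equation}
we find, at fixed $\beta$ and $\phi$,
\begin{equation}\label{Hilbert}
\frac{2}{\sqrt{-g}}\frac{\delta S_m}{\delta g_{\mu\nu}}=\Omega^6\hT^{\mu\nu}=T^{\mu\nu}\ .
\end{equation}
Thus (\ref{Tdef}) is the stress energy tensor defined in the usual way. The variation of the whole action with respect to $g$ and $\beta$ is
\begin{equation}
\delta S=\int d^4x\sqrt{-g}\left[\frac12\left(T^{\mu\nu}-G^{\mu\nu}-l\beta g^{\mu\nu}\right)\delta g_{\mu\nu}
+\left(\frac{\kappa T}{\beta}-l\right)\delta\beta\right] ,
\end{equation}
and the equations of motion are
\begin{equation}\label{eom}
G_{\mu\nu}+l\beta g_{\mu\nu}=T_{\mu\nu}\ ,\qquad T=(4l-1)\beta\ .
\end{equation}
The trace of the first equation is $-R+4l\beta=T$. Comparing with the second one we get $\beta=R$, and the first equation becomes (\ref{Ras}). Conversely, (\ref{Ras}) and $\beta=R$ imply both equations (\ref{eom}). The variation of $\phi$ gives the ordinary matter equations in the metric $\hg$.

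It remains to check that these equations hide no condition such as $\partial_\mu R=0$. Take any solution $(g,T_{\mu\nu})$ of (\ref{Ras}) with $R\neq0$, and define $\beta=R$ and $\hT^\mu{}_\nu=\Omega^{-4}T^\mu{}_\nu$. Then $T\partial_\nu\ln\Omega=\kappa\,\partial_\nu T$, so (\ref{noncons}) and (\ref{id}) give
\begin{equation}\label{hatcons}
\hn_\mu\hT^\mu{}_\nu=0\ .
\end{equation}
In other words, Rastall's law is the ordinary conservation law in the metric $\hg$.

Moreover, any conserved $\hT^{\mu\nu}$ comes locally from some covariant matter action. To see this we use parametrization \cite{Kuchar}. Let $Q^{IK}(X)$ be the components of $\sqrt{-\hg}\,\hT^{\mu\nu}$ in a chart $X^I$. Regard them as fixed functions, promote the $X^I$ to four scalar fields, and put
\begin{equation}\label{param}
S_m[\hg,X]=\frac12\int d^4x\left|\frac{\partial X}{\partial x}\right|Q^{IK}(X)\,
\frac{\partial x^\mu}{\partial X^I}\frac{\partial x^\nu}{\partial X^K}\,\hg_{\mu\nu}\ .
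\end{equation}
At $X^I=x^I$ this action has the given stress energy tensor. Since $\partial_\mu X^I$ is invertible, the Noether identity shows that the equations for $X^I$ are equivalent to (\ref{hatcons}). We arrive at our main result.

\begin{result}\label{r2}
For every covariant matter action, $(g,\beta,\phi)$ is a stationary point of (\ref{Sconf}) if and only if $\beta=R$, the fields $\phi$ obey their equations in the metric $|\beta|^{2\kappa}g$, and Rastall's equation (\ref{Ras}) holds with the tensor (\ref{Hilbert}). Every solution of (\ref{Ras}) with $R\neq0$ arises locally in this way for a suitable matter action.
\end{result}

Note that $\beta$ is determined by the metric, and that (\ref{Sconf}) tends to the action of General Relativity as $l\to0$.

Let us give two examples. For ordinary dust and $\kappa<1$, equation (\ref{Ras2}) has the flat Friedmann solution
\begin{equation}
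a=t^{2(1-\kappa)/3}\ ,\qquad \rho=\frac{4(1-\kappa)}{3t^2}\ ,\qquad R=(1-4\kappa)\rho\ .
\end{equation}
Here $\Omega\propto t^{-2\kappa}$, so $\hr\,(\Omega a)^3=\rho a^3/\Omega$ is constant, as the dust equations in $\hg$ require. This is a stationary point with non-constant $R$, which the action of \cite{Kluson} excludes. For a canonical scalar with potential $V$ we obtain
\begin{align}
&T_{\mu\nu}=\Omega^2\partial_\mu\phi\,\partial_\nu\phi
-g_{\mu\nu}\left[\tfrac12\Omega^2(\partial\phi)^2+\Omega^4V\right] ,\nonumber\\
&\nabla_\mu(\Omega^2\nabla^\mu\phi)=\Omega^4V'\ .
\end{align}
The law (\ref{noncons}) now follows from the equations for $\phi$ and $\beta$, so it does not overdetermine $\phi$. For $V=0$ and $l\neq\frac12$, elimination of $\beta$ gives a Lagrangian proportional to $|(\partial\phi)^2|^{1/(1-2\kappa)}$. Power-law k-essence was related to Rastall gravity in \cite{Bronnikov}, for fields that depend on one coordinate.

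The action (\ref{Sconf}) has a geometric interpretation. The equations of Palatini $f(\mathcal R)$ gravity for a metric $\hg$, with $F=f'>0$, are \cite{SF}
\begin{equation}
FR_{\mu\nu}(g)-\tfrac12f\,\hg_{\mu\nu}=\hT_{\mu\nu}\ ,\qquad
g=F\hg\ ,\qquad \mathcal R=\hg^{\mu\nu}R_{\mu\nu}(g)\ .
\end{equation}
For $f\propto|\mathcal R|^n$ we have $f\hg_{\mu\nu}=FRg_{\mu\nu}/n$, and therefore
\begin{equation}
R_{\mu\nu}-\frac1{2n}Rg_{\mu\nu}=\frac{\hT_{\mu\nu}}{F}=T_{\mu\nu}\ .
\end{equation}
Thus, for $l\neq\frac12$, Rastall's equation is the Einstein frame equation of power-law Palatini gravity with $n=1/(1-2l)$.

The construction also extends to the generalized equations $G_{\mu\nu}+\Lambda(R)g_{\mu\nu}=T_{\mu\nu}$, on any interval where $\Lambda'\neq0$ and $4\Lambda(R)\neq R$. We replace $l\beta$ by $\Lambda(\beta)$ and take $d\ln\Omega=d\Lambda/(4\Lambda-\beta)$. The equation for $\beta$ is then $T=4\Lambda(\beta)-\beta$, and the trace of the metric equation again gives $\beta=R$.

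\section{General Form of the Action}\label{general}

By Result \ref{r1}(b), no conformal coupling can describe a solution on which $R$ changes sign. This happens, for example, in a star whose core has $p>\rho/3$. We therefore allow any non-derivative auxiliary fields.

Let $e^a_\mu$ be a tetrad of $g$. We refer the auxiliary fields $\chi$ to this tetrad, so that they take values in a finite-dimensional manifold $\Sigma$ on which the Lorentz group acts. Let $U(\chi)$ be an invariant function, and let $M_{ab}(\chi)$ be a symmetric tensor of Lorentzian signature that depends covariantly on $\chi$. We consider
\begin{equation}\label{Sgen}
S=\int d^4x\sqrt{-g}\left(\frac12R-U(\chi)\right)+S_m[\hg,\phi]\ ,
\qquad \hg_{\mu\nu}=M_{ab}(\chi)\,e^a_\mu e^b_\nu\ .
\end{equation}

Under $\delta e^a_\mu=e^a_\nu\,\varepsilon^\nu{}_\mu$ at fixed $\chi$ we have $\delta\hg_{\mu\nu}=\hg_{\alpha\nu}\varepsilon^\alpha{}_\mu+\hg_{\mu\alpha}\varepsilon^\alpha{}_\nu$, and so
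\begin{equation}
\delta S_m=\int d^4x\sqrt{-g}\;T^\mu{}_\nu\,\varepsilon^\nu{}_\mu\ .
\end{equation}
Again (\ref{Tdef}) is the stress energy tensor of the matter action. Introduce the symmetric matrix $P^{ab}=J\hT^{\mu\nu}e^a_\mu e^b_\nu$, for which $T^a{}_b=P^{ac}M_{cb}$ and $T=P^{ab}M_{ab}$. The equations for the tetrad and for $\chi$ are
\begin{align}
G^\mu{}_\nu+U\delta^\mu_\nu&=T^\mu{}_\nu\ ,\label{eqe}\\
dU&=\tfrac12P^{ab}\,dM_{ab}\ ,\label{eqchi}
\end{align}
where $d$ is the differential on $\Sigma$.

We say that (\ref{Sgen}) is \emph{of Rastall type} if (\ref{eqe}) and (\ref{eqchi}) imply (\ref{Ras}) at each point, whatever the value of $\hT^{\mu\nu}$ at that point. We call $\chi$ \emph{admissible} if (\ref{eqchi}) holds there for at least one symmetric $P$. Other values of $\chi$ never occur in a solution.

Evaluating (\ref{eqchi}) on the generators of Lorentz transformations shows that $T_{ab}=\eta_{ac}T^c{}_b$ is symmetric. At a point, (\ref{eqe}) therefore only fixes $G_{\mu\nu}$ and puts no restriction on $\chi$ and $P$. Comparing with (\ref{Ras2}), we see that the action is of Rastall type exactly when every solution of (\ref{eqchi}) satisfies
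\begin{equation}\label{UT}
U=\kappa\,P^{ab}M_{ab}\ .
\end{equation}

Suppose that at a given $\chi$ there is a tangent vector $v$ with
\begin{equation}\label{hom}
dM_{ab}(v)=2M_{ab}\ ,\qquad dU(v)=\frac{U}{\kappa}\ .
\end{equation}
Evaluating (\ref{eqchi}) on $v$ gives (\ref{UT}).

Conversely, let $\chi$ be admissible and let (\ref{UT}) hold for all solutions $P$. These solutions form an affine space $P_0+\mathcal N$, where $\mathcal N$ is the annihilator of the image of $dM$. Since $P^{ab}M_{ab}$ is constant on this space, $\mathcal N$ annihilates $M$. Hence $M$ lies in the image of $dM$, and there is a $v$ with $dM(v)=2M$. Equation (\ref{eqchi}) then gives $dU(v)=P_0^{ab}M_{ab}=U/\kappa$. This proves the classification.

\begin{result}\label{r3}
The action (\ref{Sgen}) is of Rastall type if and only if at every admissible $\chi$ there is a tangent vector $v$ that satisfies (\ref{hom}).
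\end{result}

In words, the potential must be homogeneous of degree $1/(2\kappa)$ in the matter metric. If $\chi$ is $M_{ab}$ itself, the condition is $U(\lambda M)=\lambda^{1/(2\kappa)}U(M)$ for $\lambda>0$. If $\chi=\Omega$ and $M_{ab}=\Omega^2\eta_{ab}$, it gives $U=C\Omega^{1/\kappa}$. For $C\neq0$ this is (\ref{Sconf}), up to the choice of the unit of length. For $C=0$ the field $\Omega$ imposes $T=0$, and we obtain the remaining sector $R\equiv0$, which includes the vacuum and electrovacuum solutions.

We shall also need a converse that generalizes (\ref{hatcons}). Let the action be of Rastall type and let $(g,T_{\mu\nu})$ solve (\ref{Ras}). Suppose there is a field $\chi(x)$ for which $P^{ab}=T^a{}_c(M^{-1})^{cb}$ is symmetric and satisfies (\ref{eqchi}). Then $U=\kappa T$, so (\ref{eqe}) holds. Let $D_\nu$ be the Lorentz covariant derivative. The covariance of $M$ and the invariance of $U$ allow us to write the right side of (\ref{id}) as
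\begin{equation}\label{lift}
\tfrac12P^{ab}dM_{ab}(D_\nu\chi)=dU(D_\nu\chi)=\partial_\nu U=\kappa\,\partial_\nu T\ .
\end{equation}
By (\ref{noncons}), it follows that $\hn_\mu\hT^\mu{}_\nu=0$.

\section{Action for Rastall Gravity with Perfect Fluid}\label{fluid}

We now take as auxiliary fields two positive scalars $r,h$ and a future directed unit timelike vector $u^a$. We fix a constant $\gamma>1$ and put
\begin{align}
&\hg_{\mu\nu}=A^2(g_{\mu\nu}+u_\mu u_\nu)-B^2u_\mu u_\nu\ ,\qquad U=\kappa(3h-4r)\ ,\nonumber\\
&A=(\gamma h)^\kappa\ ,\qquad B=r^{4\kappa}(\gamma h)^{-3\kappa}\ .\label{Sdis}
\end{align}
Then $J=A^3B=r^{4\kappa}$. The vector $v=\kappa^{-1}(r\partial_r+h\partial_h)$ satisfies (\ref{hom}), so this action gives Rastall's equation for any matter.

In the rest frame of $u$ we have $M={\rm diag}(-B^2,A^2,A^2,A^2)$. With $\varrho=-T^0{}_0$ and $\Pi=\frac13T^i{}_i$ we find
\begin{align}
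\tfrac12P^{ab}dM_{ab}&=-\varrho\,d\ln B+3\Pi\,d\ln A-(A^2-B^2)P^{0i}du_i\nonumber\\
&=-4\kappa\varrho\,\frac{dr}{r}+3\kappa(\varrho+\Pi)\frac{dh}{h}-(A^2-B^2)P^{0i}du_i\ .
\end{align}
The auxiliary equations (\ref{eqchi}) are therefore
\begin{equation}\label{aux}
r=\varrho\ ,\qquad h=\varrho+\Pi\ ,\qquad (A^2-B^2)P^{0i}=0\ ,
\end{equation}
and $A=B$ holds only when $\gamma h=r$.

Take any solution of (\ref{Ras}) for which $T^\mu{}_\nu$ has a smooth unit timelike eigenvector field $u$, with $\varrho>0$ and $\varrho+\Pi>0$. Define $r$ and $h$ by (\ref{aux}). Both $T$ and $M$ are block diagonal in the rest frame of $u$, and the spatial block of $M$ is a multiple of the identity. Hence $P$ is symmetric and $P^{0i}=0$. By (\ref{lift}), $\hT^{\mu\nu}$ is conserved, and with the matter action (\ref{param}) we obtain a stationary point. No condition on the sign of $R$ is needed.

For a fluid we can prove more, because the matter action can be fixed once for all solutions. Rastall gravity with a perfect fluid is the system formed by (\ref{Ras}) and
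\begin{equation}\label{RE}
T_{\mu\nu}=(\rho+p)u_\mu u_\nu+pg_{\mu\nu}\ ,\qquad p=p(\rho,s)\ ,\qquad u^\mu\partial_\mu s=0\ ,
\end{equation}
where $s$ is the entropy per particle. We assume that the equation of state is smooth and satisfies
\begin{equation}\label{eos}
\gamma(\rho+p)>\rho>0\ .
\end{equation}
This holds whenever $\rho>0$ and $p\ge0$, and a large $\gamma$ also admits negative pressures. We define the equation of state $\hp(\hr,s)$ by
\begin{equation}\label{seed}
\hr=\rho^{1-4\kappa}\ ,\qquad \hp=\rho^{-4\kappa}p(\rho,s)\ .
\end{equation}
This is always possible because $4\kappa\neq1$. The ratio of pressure to density is unchanged. In particular, $\hr$ and $\hp$ also obey (\ref{eos}), and $p=w\rho$ corresponds to $\hp=w\hr$.

As $S_m$ we use the standard fluid action \cite{Brown}
\begin{equation}\label{Brown}
S_m=\int d^4x\left[-\sqrt{-\hg}\,\hr(\hat n,s)
+N^\mu(\partial_\mu\varphi+s\,\partial_\mu\theta+b_k\,\partial_\mu\alpha^k)\right] ,
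\end{equation}
where $k=1,2,3$ and $N^\mu=\sqrt{-\hg}\,\hat n\hu^\mu$, with $\hu$ a future directed unit vector of $\hg$. The function $\hr(\hat n,s)$ solves $\hat n\,\partial\hr/\partial\hat n=\hr+\hp$. This action has the stress energy tensor
\begin{equation}\label{hatfluid}
\hT^\mu{}_\nu=(\hr+\hp)\hu^\mu\hu_\nu+\hp\,\delta^\mu_\nu\ .
\end{equation}
Its equations of motion imply $\hn_\mu\hT^\mu{}_\nu=0$ and $\hu^\mu\partial_\mu s=0$. Locally, every solution of these two equations is obtained for suitable velocity potentials $\varphi,\theta,b_k,\alpha^k$.

Consider a stationary point of the total action. We first show that $A\neq B$ everywhere. If $A=B$ at some point, then $\hg$ is conformal to $g$ there, and $T_{\mu\nu}$ is a perfect fluid tensor for $g$ with density $J\hr$ and pressure $J\hp$. Since $\hr+\hp>0$, we have $r=T_{\mu\nu}u^\mu u^\nu\ge J\hr$. Using (\ref{eos}) we get
\begin{equation}
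T=J\left[3(\hr+\hp)-4\hr\right]>-\left(4-\frac3\gamma\right)J\hr\ge-\left(4-\frac3\gamma\right)r\ .
\end{equation}
On the other hand, (\ref{aux}) and $\gamma h=r$ give $T=3h-4r=-(4-3/\gamma)r$. This is a contradiction.

Consequently $P^{0i}=0$, and $u$ is an eigenvector of $\hT^\mu{}_\nu$. It is timelike for $\hg$, and (\ref{hatfluid}) has only one timelike eigendirection. Hence $\hu^\mu=u^\mu/B$ and $\hu_\nu=Bu_\nu$, so that
\begin{equation}
T^\mu{}_\nu=r^{4\kappa}\left[(\hr+\hp)u^\mu u_\nu+\hp\,\delta^\mu_\nu\right] .
\end{equation}
The first equation in (\ref{aux}) now reads $r=r^{4\kappa}\hr$. By (\ref{seed}) this means $r=\rho$, and then $r^{4\kappa}\hp=p(\rho,s)$ and $h=\rho+p$. Thus (\ref{RE}) holds with the prescribed equation of state, and (\ref{Ras}) holds by Result \ref{r3}.

Conversely, given a solution of (\ref{Ras}) and (\ref{RE}), we take the fluid velocity as the auxiliary vector and set $r=\rho$ and $h=\rho+p$. Then (\ref{eqe}) and (\ref{aux}) hold. The tensor $\hT^\mu{}_\nu=J^{-1}T^\mu{}_\nu$ has the form (\ref{hatfluid}), with $\hu=u/B$ and with $\hr,\hp$ given by (\ref{seed}). It is conserved by (\ref{lift}), and $\hu^\mu\partial_\mu s=0$. Therefore the fluid equations hold as well. The two constructions are inverse to each other, and we have proved the following.

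\begin{result}\label{r4}
Let $l\neq0,\frac14$ and let the equation of state obey (\ref{eos}). Consider the action (\ref{Sgen}) with the coupling (\ref{Sdis}) and the matter action (\ref{Brown}). Locally, and up to the choice of tetrad and velocity potentials, its stationary points correspond one to one to the solutions of (\ref{Ras}) and (\ref{RE}). The auxiliary fields $r,h,u$ equal the density, the enthalpy density and the velocity of the Rastall fluid.
\end{result}

Solutions on which $R$ changes sign do occur. For a barotropic fluid, the flat Friedmann equations are
\begin{equation}
3H^2=\rho+\kappa(3p-\rho)\ ,\qquad (1-\kappa+3\kappa p')\,\dot\rho=-3H(\rho+p)\ .
\end{equation}
Let $3p=\rho$ at some $\rho_*>0$, where $p'\neq\frac13$ and $1-\kappa+3\kappa p'\neq0$. The solution that starts from $\rho_*$ has $\dot\rho\neq0$, so $R=(\rho-3p)/(1-4l)$ passes through zero. It is a stationary point of the action in Result \ref{r4}, although by Result \ref{r1}(b) no conformal coupling can produce it.

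We have thus obtained covariant actions for Rastall gravity that leave the scalar curvature free to vary. One restriction remains. The actions (\ref{Sconf}) and (\ref{Sdis}) require $T_{\mu\nu}\neq0$, and exact vacuum is described separately, by the case $C=0$ of Section \ref{general}. Result \ref{r1}(c) shows that such a restriction cannot be avoided in this framework: no smooth, non-degenerate matter metric can join a region of dust with bounded velocity to an exact vacuum.

\end{document}
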